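\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16.5cm,totalheight=24.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\pihalf}{\frac{\pi}{2}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Shortest vectors and fixed point sets\\ in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos-Cuevas proved that a top-dimensional fixed point set of an isometry of a
spherical building is a subbuilding or has circumradius at most $\pihalf$.
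We give a short proof, which finds a center as a shortest vector in a finite union
of polyhedra. It works for fixed point sets of any dimension, for arbitrary groups
of isometries, and for buildings of all types. The same method recovers his results on
convex subcomplexes in types $A$ and $D$, and extends the latter to
$E_6$, $E_7$ and $E_8$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A closed convex subset of a round sphere is either a great sphere or lies in a hemisphere
centered at one of its own points. Kleiner and Leeb asked for the analogous statement in
buildings \cite[Question 1.5]{KL06}.

\begin{question}\label{ques}
Suppose that a convex subset $C$ of a spherical building is not a subbuilding.
Must some point of $C$ be within distance $\pihalf$ of all the others?
\end{question}

A positive answer would imply Tits' Center Conjecture, which has been established for
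thick buildings by treating the types separately \cite{MT06,LR11,RC13}; see also
\cite{MW13}. The answer is yes if $\dim C\leq 1$ \cite[Section 1]{LR11}.
In higher dimensions, the work closest to ours is that of Ramos-Cuevas \cite{RC14}.
Our aim is to give a simple proof of its main theorem.

\begin{theoremi}[{\cite[Theorem 3]{RC14}}]\label{thm:topdim}
Let $g$ be an isometry of a spherical building $B$ with $\dim\Fix(g)=\dim B$.
If $\Fix(g)$ is not a subbuilding, then it lies in the closed ball of radius $\pihalf$
around one of its points.
\end{theoremi}

By a further argument, Ramos-Cuevas removes the assumption on the dimension when $g$
preserves types and $B$ has no factor of type $F_4$, $E_6$, $E_7$ or $E_8$
\cite[Theorem 5]{RC14}. Our proof needs none of these restrictions, so we write it
for the following statement. Theorem~\ref{thm:topdim} is the case
$\Gamma=\langle g\rangle$.

\begin{theoremi}\label{thm:groups}
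Let $\Gamma$ be any group of isometries of a spherical building.
If $\Fix(\Gamma)$ is not a subbuilding, then it lies in the closed ball of radius $\pihalf$
around one of its points.
\end{theoremi}

The method also applies to some convex subcomplexes which are not given as fixed point
sets. Types $A$ and $D$ in the next result are \cite[Theorems 1 and 2]{RC14}.

\begin{theoremi}\label{thm:subcomplex}
Let $C$ be a convex subcomplex of a spherical building $B$, which need not be thick.
Assume that $B$ has type $A_r$, or that $B$ has type $D_r$, $E_6$, $E_7$ or $E_8$ and
$\dim C=\dim B$. If $C$ is not a subbuilding, then it lies in the closed ball of radius
$\pihalf$ around one of its points.
\end{theoremi}

The proof of Theorem~\ref{thm:topdim} in \cite{RC14} builds a convex function on
$\Fix(g)$ from weighted distances to walls. Most of the work goes into showing that its
values do not depend on the apartment in which they are computed. This is done first for
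unipotent isometries, and then in general for a carefully restricted family of apartments.

We replace this by a minimization over all apartments. Write $g=uh$, where $h$ fixes an
apartment and $u$ is unipotent. In the vector space spanned by the apartment, consider the
vectors $x$ such that $u$ is a product of elements of root groups $U_\alpha$ with
$\alpha(x)\geq1$. One conjugation shows that this property passes from $x$ to $x+ty$, in a
suitable new apartment, whenever $y$ is fixed by $g$ and $t\geq0$. A shortest such $x$
therefore satisfies $\langle x,y\rangle\geq0$ for all fixed $y$. If $x\neq 0$, its
direction is the required center. If $x=0$, then $g$ fixes an apartment.
The facts about root groups that we quote are the classical ones in
Theorem~\ref{thm:tits}, which are also the starting point of \cite{RC14}.
No result of \cite{RC14} is used.

Several of the ingredients have a history. The decomposition $g=uh$ and the use of root
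lengths as weights appear in \cite{RC14}, and our condition $\alpha(x)\geq1$ corresponds to
a sublevel set of the function constructed there. Minimizing a norm subject to such
inequalities is the method of Kempf, Rousseau and Hesselink in invariant theory
\cite{Ke78,Ro78,He78}. It was applied to subgroups of reductive groups in \cite{BMRT13}
and to the Center Conjecture in \cite{BMR12}. A similar minimization defines the weight
filtration of a modular lattice in \cite{HKKP}, which is close to type $A$ of
Theorem~\ref{thm:subcomplex}. The groups $N_x$ below imitate the filtration subgroups of
Bruhat--Tits theory \cite{BT72}. What we add is the exchange argument of
Lemma~\ref{lem:exchange} and its counterpart for subcomplexes.
We do not settle Question~\ref{ques} for general convex subsets.

Theorems~\ref{thm:topdim} and \ref{thm:groups} are proved in
Sections~\ref{sec:prelim}--\ref{sec:fixed}. Section~\ref{sec:subcomplex} proves
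Theorem~\ref{thm:subcomplex} and does not use root groups.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

We regard spherical buildings as $\CAT(1)$ spaces, following \cite[Section 3]{KL97}.
The combinatorial theory can be found in \cite{Ti74,We03,AB08}.

\subsection{Buildings and their cones}\label{sec:cones}

A subset $C$ of a spherical building $B$ is \emph{convex} if it contains the segment between
any two of its points at distance $<\pi$. It is a \emph{subbuilding} if, in addition, any two
of its points lie in a subset of $C$ isometric to the unit sphere of dimension $\dim C$.
The empty set counts as a subbuilding. We write $\rad(C,p)=\sup_{q\in C}d(p,q)$.

Let $X$ be the Euclidean cone over $B$. It is a $\CAT(0)$ space, $B$ is the unit sphere
around its apex $0$, and the distance in $B$ is the angle at $0$. Isometries of $B$ extend to
$X$, and the word isometry will refer to these extensions. The cone over an apartment is a
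Euclidean vector space, which we call a \emph{flat}. We keep the words chamber, face and wall
for the corresponding cones. Any two faces lie in a common flat. Any two flats are identified
by a linear isometry which respects the walls and fixes their intersection pointwise.

The cone over a convex subset of $B$ meets every flat in a convex cone. This applies in
particular to fixed point sets, and it has the following consequence.
\begin{equation}\label{eq:span}
\parbox{0.85\textwidth}{Let $L$ be a linear subspace of a flat and let $p\in L$. An isometry
which fixes $-p$ and a neighborhood of $p$ in $L$ fixes $L$ pointwise.}
\end{equation}

We use the following notation for a nonempty convex set $C\subset B$. Its cone is $F$, and
$n=\dim C+1$ is the largest dimension of an intersection of $F$ with a flat. We fix a flat $V$
with $\dim(F\cap V)=n$ and let $E$ be the linear span of $F\cap V$. By the maximality of $n$:
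\begin{equation}\label{eq:dim}
\parbox{0.85\textwidth}{If a flat $V'$ contains an $n$-dimensional convex cone
$\sigma\subset F$, then $F\cap V'$ lies in the linear span of $\sigma$.}
\end{equation}
A \emph{cell} is an $n$-dimensional set of the form $c\cap E$, where $c$ is a chamber of $V$.
The union of the cells is closed and dense in $E$, so it is all of $E$.
A \emph{chart} is a linear isometry from $V$ onto a flat.

\subsection{A criterion for the circumradius}

\begin{proposition}\label{prop:criterion}
Suppose that certain pairs $(k,x)$, consisting of a chart $k$ and a vector $x\in E$, are
called \emph{admissible}, and that the following conditions hold.
\begin{enumerate}[\rm({A}1)]
\item The set $D\subset E$ of vectors occurring in admissible pairs is nonempty and closed.
\item If $(k,x)$ is admissible and $\sigma$ is a cell containing $x$, then $k\sigma\subset F$.
\item For such $(k,x)$ and $\sigma$, and for every $y\in F$, there are a chart $k'$ and a
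vector $y_0\in E$ such that $k'|_\sigma=k|_\sigma$, $k'y_0=y$, and $(k',x+ty_0)$ is admissible
for all $t\geq0$.
\end{enumerate}
Then $C$ is a subbuilding, or $\rad(C,p)\leq\pihalf$ for some $p\in C$.
\end{proposition}

\begin{proof}
Choose an admissible pair $(k,x)$ with $x$ a shortest vector of $D$.

Assume first that $x\neq0$. For $y\in F$, condition (A3) gives $\|x+ty_0\|\geq\|x\|$ for all
$t\geq0$, hence $\langle x,y_0\rangle\geq0$. The chart $k'$ takes $x$ to $kx$ and $y_0$ to $y$.
So $kx\in F$ makes an angle $\leq\pihalf$ with every nonzero $y\in F$, and we let $p$ be its
direction.

Now assume that $x=0$, and let $y,y'\in F$. By (A3) there is an admissible pair $(k',0)$ with
$y\in k'E$. Apply (A3) again, to this pair, a cell containing $k'^{-1}y$, and $y'$.
We get an admissible pair $(k'',0)$ with $y,y'\in k''E$. Every cell contains $0$, so
$k''E\subset F$ by (A2). Thus $C$ is a subbuilding.
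\end{proof}

\subsection{Root groups}\label{sec:rootgroups}

In this subsection $B$ is thick and irreducible, and $\dim B\geq2$. Its isometries are then
simplicial. The \emph{root group} of a half-apartment $a$ consists of the isometries which
fix pointwise every chamber having a panel in $a$ but not in $\partial a$. It fixes $a$
pointwise. By a theorem of Tits \cite{Ti74}, $B$ is Moufang. We quote two standard
facts about such buildings. For (i) see \cite[Chapter 11]{We03}. For (ii) see \cite{Ti94} and
\cite[Section 3]{Tim00}; a summary is given in \cite[Section 1]{Tim03}.

\begin{theorem}\label{thm:tits}
Let $V$ be any flat.
\begin{enumerate}[\rm(i)]
\item For a chamber $c\subset V$, let $U_c$ be generated by the root groups of the
half-apartments of $V$ containing $c$. Then $U_c$ acts simply transitively on the flats
containing $c$.
\item There are a root system $\Phi\subset V^*$, possibly non-reduced, whose kernels are the
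walls of $V$, and groups $U_\alpha$ for $\alpha\in\Phi$ with the following properties.
If $\alpha/2\notin\Phi$, then $U_\alpha$ is the root group of $\{\alpha\geq0\}$;
otherwise it is a subgroup of that group. Unless $\beta$ is a negative multiple of $\alpha$,
\[
[U_\alpha,U_\beta]\subset
\langle\, U_\gamma \mid \gamma=a\alpha+b\beta\in\Phi,\ a,b\in\mathbb Z_{\geq1}\,\rangle .
\]
\end{enumerate}
\end{theorem}

For $x\in V$ we put
\[
N_x=\langle\, U_\alpha\mid \alpha(x)\geq1\,\rangle,
\qquad
R_x=\langle\, U_\alpha\mid \alpha(x)>0\,\rangle .
\]
Then $R_x=N_{\lambda x}$ for all large $\lambda$, and $U_c=R_x$ when $x$ is interior to $c$.
The group $R_x$ fixes all chambers of $V$ containing $x$, hence a neighborhood of $x$ in $V$.
The next two lemmas are routine consequences of Theorem~\ref{thm:tits}. We include their
proofs.

\begin{lemma}\label{lem:split}
Let $x,y\in V$.
\begin{enumerate}[\rm(i)]
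\item If the chamber $c\subset V$ contains $x$, then $N_x$ is a normal subgroup of $U_c$.
\item We have $N_x=N^+N^-=N^-N^+$, where
\[
N^+=\langle\, U_\alpha\mid\alpha(x)\geq1,\ \alpha(y)\geq0\,\rangle,\qquad
N^-=\langle\, U_\alpha\mid\alpha(x)\geq1,\ \alpha(y)<0\,\rangle .
\]
Moreover, $N^+$ fixes $y$ and $N^-\subset R_{-y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A root $\alpha$ with $\alpha(x)\geq1$ is nonnegative on $c$. If $\beta$ is also nonnegative
on $c$, then $(a\alpha+b\beta)(x)\geq1$ for $a,b\geq1$. Now use the commutator relations.

(ii) List the roots with $\gamma(x)\geq1$ as $\gamma_1,\dots,\gamma_l$, in nondecreasing order
of $\gamma(x)$, and let $M_j=\langle U_{\gamma_i}\mid i>j\rangle$. By the commutator relations
each $M_j$ is normal in $N_x$, so $M_{j-1}=U_{\gamma_j}M_j=M_jU_{\gamma_j}$. Since
$U_{\gamma_j}$ lies in $N^+$ or in $N^-$, we get $N^+M_{j-1}N^-=N^+M_jN^-$. As $M_0=N_x$ and
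$M_l=1$, this gives $N_x=N^+N^-$. Taking inverses gives the other order. The last assertion is
clear.
\end{proof}

\begin{lemma}\label{lem:radical}
Let $c\subset V$ be a chamber and let $p\in V$.
\begin{enumerate}[\rm(i)]
\item Every $y\in X$ can be written as $y=vy_0$ with $y_0\in V$ and $v\in U_c\cap R_{-y_0}$.
\item The only element of $R_p$ fixing $-p$ is the identity.
\item Every isometry fixing $p$ normalizes $R_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some flat contains $c$ and $y$, so $y=vy_0$ with $v\in U_c$ and $y_0\in V$. Since $U_c$ is
one of the groups $N_x$, Lemma~\ref{lem:split}(ii) gives $v=v^-v^+$, where
$v^-\in U_c\cap R_{-y_0}$ and $v^+$ fixes $y_0$. Replace $v$ by $v^-$.

(ii) Such an element fixes $V$ by \eqref{eq:span}. It belongs to $U_{c'}$ for any chamber
$c'\subset V$ containing $p$, so it is trivial by Theorem~\ref{thm:tits}(i).

(iii) The group $R_p$ is generated by the root groups of the half-apartments of $V$ with $p$ in
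their interior. It suffices to show that every flat through $p$ gives the same group in this
way. If a flat shares with $V$ a chamber $c'\ni p$, then it is $vV$ for some $v\in U_{c'}$, and
it gives $vR_pv^{-1}$. This equals $R_p$ by Lemma~\ref{lem:split}(i). In general, choose a
chamber through $p$ in each of the two flats, and compare both with a flat containing these
two chambers.
\end{proof}

\section{Reduction to irreducible buildings}\label{sec:reduction}

The first lemma is the reduction of \cite[Section 3]{RC14}, written for groups.

\begin{lemma}\label{lem:irreducible}
It suffices to prove Theorem~\ref{thm:groups} for thick irreducible buildings.
\end{lemma}

\begin{proof}
The cone $X$ splits canonically as the product of a Euclidean space and of cones $X_i$ over
thick irreducible buildings \cite[Sections 3.3 and 3.7]{KL97}. The group $\Gamma$ preserves the
Euclidean factor and permutes the others. Let $X_1,\dots,X_r$ be an orbit, choose
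$g_i\in\Gamma$ with $g_iX_1=X_i$, and let $\Gamma_1$ be the stabilizer of $X_1$. The fixed
points of $\Gamma$ in $X_1\times\dots\times X_r$ are the points
$\frac1{\sqrt r}(g_1x,\dots,g_rx)$ with $x\in X_1$ fixed by $\Gamma_1$, and this
parametrization is isometric. Hence $\Fix(\Gamma)$ is isometric to the join of a sphere,
possibly empty, and of fixed point sets in thick irreducible buildings.

A join of spheres is a sphere. So if all factors are subbuildings, then so is the join.
If some factor $C_1$ has a point $p$ with $\rad(C_1,p)\leq\pihalf$, then the same bound holds
in the join. Indeed, $\cos d(p,q)$ is a nonnegative multiple of $\cos d(p,q_1)$, where $q_1$ is
the component of $q$ in $C_1$.
\end{proof}

The case of small dimension is well known, cf.\ \cite[Section 1]{LR11}.

\begin{lemma}\label{lem:lowdim}
Theorem~\ref{thm:groups} holds for thick irreducible buildings of dimension $\leq1$.
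\end{lemma}

\begin{proof}
The set $C=\Fix(\Gamma)$ is a subcomplex of the barycentric subdivision. If it has no edge,
then its points are pairwise antipodal, so it is a single point or a subbuilding.

Suppose that $C$ has an edge. No point is antipodal to a whole edge, so by convexity every
point of $C$ lies on an edge of $C$. If $p,q\in C$ are antipodal and $p'\neq p$ lies on such an
edge through $p$, then $pp'\cup p'q$ is a segment in $C$. Thus the path metric of $C$ is the
metric induced from $B$, and its diameter is at most $\pi$. If $C$ is a tree, the midpoint of
a longest segment is the required point. Otherwise a shortest cycle in $C$ is isometrically
embedded, so it has length $2\pi$ and is an apartment. A convex set containing an apartment is
a subbuilding \cite[Proposition 3.10.3]{KL97}.
\end{proof}

\section{Fixed point sets of isometries}\label{sec:fixed}

Let $B$ be thick and irreducible with $\dim B\geq2$, and let $C=\Fix(\Gamma)$ be nonempty.
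Take $F$, $V$ and $E$ as in Section~\ref{sec:cones}. In the situation of
Theorem~\ref{thm:topdim} we simply have $E=V$.

Let $Z$ be the group of all isometries fixing $E$ pointwise. For $k\in\Isom(B)$ and $x\in E$,
call $(k,x)$ \emph{admissible} if
\[
k^{-1}\Gamma k\subset N_xZ .
\]
We regard $k$ as a chart by restricting it to $V$.

\begin{lemma}\label{lem:start}
Conditions {\rm(A1)} and {\rm(A2)} hold.
\end{lemma}

\begin{proof}
Let $z$ be an interior point of $F\cap V$ relative to $E$, let $c\subset V$ be a chamber
containing $z$, and let $g\in\Gamma$. By Lemma~\ref{lem:radical}(i), $g(-z)=uy_0$ with
$y_0\in V$ and $u\in U_c\cap R_{-y_0}$. The isometry $h=u^{-1}g$ fixes $z$ and takes $-z$ to
$y_0\in V$. This forces $y_0=-z$, so $u\in R_z$. Both $u$ and $g$ fix a neighborhood of $z$ in
$E$, so $h\in Z$ by \eqref{eq:span}. Therefore $\Gamma\subset R_zZ=N_{\lambda z}Z$ for large
$\lambda$, and $D$ is nonempty.

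For $x'$ close to $x$, the inequality $\alpha(x')\geq1$ implies $\alpha(x)\geq1$, so
$N_{x'}\subset N_x$. Hence $D$ is closed.

Finally, if $x$ lies in the cell $\sigma=c\cap E$, then $N_x$ fixes $c$ and $Z$ fixes $E$.
So $N_xZ$ fixes $\sigma$, which gives (A2).
\end{proof}

\begin{lemma}\label{lem:exchange}
Condition {\rm(A3)} holds.
\end{lemma}

\begin{proof}
Let $(k,x)$ be admissible, let $x\in\sigma=c\cap E$, and let $y\in F$. By
Lemma~\ref{lem:radical}(i) we can write $k^{-1}y=vy_0$ with $y_0\in V$ and
$v\in U_c\cap R_{-y_0}$. Put $k'=kv$. Then $k'|_\sigma=k|_\sigma$ and $k'y_0=y$. The flat $k'V$
contains $k'\sigma\subset F$ and $y$, so $y_0\in E$ by \eqref{eq:dim}.

Take $g\in k^{-1}\Gamma k$ and write $g=uh$ with $u\in N_x$ and $h\in Z$. Then
\[
v^{-1}gv=(v^{-1}uv)\,(v^{-1}\cdot hvh^{-1})\,h .
\]
The first factor lies in $N_x$ by Lemma~\ref{lem:split}(i). Split it as $u^+u^-$ with respect
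to $y_0$, as in Lemma~\ref{lem:split}(ii). The second factor lies in $R_{-y_0}$, because
$v\in R_{-y_0}$ and $h$ normalizes this group by Lemma~\ref{lem:radical}(iii). Since also
$u^-\in R_{-y_0}$, we obtain
\[
v^{-1}gv=u^+wh\qquad\text{with } w\in R_{-y_0}.
\]
Each of $v^{-1}gv$, $u^+$ and $h$ fixes $y_0$. Hence $w$ fixes $y_0$, and $w=1$ by
Lemma~\ref{lem:radical}(ii).

The element $u^+$ is a product of elements of groups $U_\alpha$ with $\alpha(x)\geq1$ and
$\alpha(y_0)\geq0$. These roots satisfy $\alpha(x+ty_0)\geq1$ for all $t\geq0$. Thus
$v^{-1}gv=u^+h\in N_{x+ty_0}Z$. As $v$ does not depend on $g$, the pair $(k',x+ty_0)$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:topdim} and \ref{thm:groups}]
By Lemmas~\ref{lem:irreducible} and \ref{lem:lowdim}, we may assume that $B$ is thick and
irreducible of dimension $\geq2$. The empty set is a subbuilding. For a nonempty fixed point
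set, Lemmas~\ref{lem:start} and \ref{lem:exchange} verify the hypotheses of
Proposition~\ref{prop:criterion}.
\end{proof}

\section{Convex subcomplexes}\label{sec:subcomplex}

Let $B$ and $C\neq\emptyset$ be as in Theorem~\ref{thm:subcomplex}, and take $F$, $V$ and $E$ as
in Section~\ref{sec:cones}. Now $E$ is an intersection of walls, and the cells are the
$n$-dimensional faces contained in $E$. In this section all charts are required to respect
walls.

Let $\Phi\subset V^*$ be the root system of the type of $B$, and let $\Phi_E\subset E^*$ be the
set of nonzero restrictions of roots. Then $\Phi_E$ is a simply-laced root system for a
suitable scalar product. This is clear if $E=V$. In type $A_r$ the roots are the differences of
$r+1$ coordinates. The subspace $E$ is defined by setting these coordinates equal within
each of $n+1$ blocks, so $\Phi_E$ has type $A_n$. Consider the polytope
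\[
P=\{\,p\in E\mid |\alpha(p)|\leq1\text{ for all }\alpha\in\Phi_E\,\}.
\]

\begin{lemma}\label{lem:polytope}
For distinct $\alpha,\beta\in\Phi_E$ there is $p\in P$ with $\alpha(p)=-1$ and $\beta(p)\geq0$.
\end{lemma}

\begin{proof}
Identify $E$ with $E^*$ by a scalar product for which $\Phi_E$ is a root system and all roots
have square length $2$. Non-proportional roots then have product $0$ or $\pm1$.
If $\langle\alpha,\beta\rangle\leq0$, take $p=-\alpha/2$. Otherwise
$\langle\alpha,\beta\rangle=1$, and we take $p=(\beta-2\alpha)/3$. Then $\alpha(p)=-1$,
$\beta(p)=0$, and $|\gamma(p)|\leq(1+2)/3$ for all roots $\gamma\neq\pm\alpha,\pm\beta$.
\end{proof}

The proof below changes one half of an apartment at a time, a device used for type $D$ in
\cite[Section 4.2]{RC14}. Lemma~\ref{lem:polytope} replaces the coordinate computations made
there.

\begin{proof}[Proof of Theorem~\ref{thm:subcomplex}]
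Call $(k,x)$ admissible if $k(x+P)\subset F$. We check the hypotheses of
Proposition~\ref{prop:criterion}.

The cone $F\cap V$ has interior points in $E$, so it contains a translate of $P$. As $k$
varies, there are only finitely many sets $E\cap k^{-1}F$, and they are closed. This gives
(A1). The set $x+P$ meets the interior of every cell containing $x$. Since $C$ is a subcomplex,
this gives (A2).

For (A3), choose a flat $V'$ containing $k\sigma$ and $y$. The convex cone $F\cap V'$ is a
union of $n$-dimensional faces. Join the interior of $k\sigma$ by a generic segment to the
interior of such a face containing $y$. The segment runs through $n$-dimensional faces
$k\sigma=\sigma_0,\sigma_1,\dots,\sigma_l\ni y$ of $F$, and consecutive ones meet in dimension
$n-1$. Starting from $k_0=k$, we construct charts $k_j$ which agree with $k$ on $\sigma$, such
that $(k_j,x)$ is admissible and $\sigma_0,\dots,\sigma_j\subset k_jE$.

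Given $k_j$ with $j<l$, put $\nu=k_j^{-1}(\sigma_j\cap\sigma_{j+1})$. Let
$H=\{\beta\geq0\}\subset E$, with $\beta\in\Phi_E$, be the half-space which contains
$k_j^{-1}\sigma_j$ and has $\nu$ in its boundary. Our segment crosses each wall at most once.
Identifying $V'$ with $k_jV$ along their intersection, we see that
$\sigma_0,\dots,\sigma_j\subset k_jH$. In particular $x\in\sigma\subset H$.

Let $\tau\subset H$ be the cell containing $-\nu$. Then $\tau$ and $\nu$ generate $H$ as a
convex cone. So a flat containing $k_j\tau$ and $\sigma_{j+1}$ contains $k_jH$. Let $k_{j+1}$ be
a chart for this flat which agrees with $k_j$ on $H$. By \eqref{eq:dim},
$\sigma_{j+1}\subset k_{j+1}E$.

The set $K=E\cap k_{j+1}^{-1}F$ is a convex union of cells, and therefore an intersection of
half-spaces $\{\alpha\geq0\}$ with $\alpha\in\Phi_E$. None of these roots $\alpha$ is $\beta$,
because $K$ contains the cell $k_{j+1}^{-1}\sigma_{j+1}$, which is not in $H$. For each of
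them, take $p$ as in Lemma~\ref{lem:polytope}. Then
\[
x+p\in(x+P)\cap H\subset K,
\]
so $\alpha(x)\geq-\alpha(p)=1$. It follows that $\alpha\geq0$ on $x+P$. Hence $x+P\subset K$,
and $(k_{j+1},x)$ is admissible.

Finally, put $k'=k_l$ and $y_0=k_l^{-1}y\in E$. The convex cone $E\cap k'^{-1}F$ contains $x+P$
and $y_0$, so it contains $x+ty_0+P$ for all $t\geq0$. This proves (A3).
\end{proof}

\begin{thebibliography}{BMRT13}

\bibitem[AB08]{AB08}
P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications},
Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BMR12]{BMR12}
M.~Bate, B.~Martin and G.~R\"ohrle,
\emph{The strong Centre Conjecture: an invariant theory approach},
J. Algebra \textbf{372} (2012), 505--530.

\bibitem[BMRT13]{BMRT13}
M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange,
\emph{Closed orbits and uniform $S$-instability in geometric invariant theory},
Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

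\bibitem[BT72]{BT72}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local, I},
Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[HKKP17]{HKKP}
F.~Haiden, L.~Katzarkov, M.~Kontsevich and P.~Pandit,
\emph{Semistability, modular lattices, and iterated logarithms}, arXiv:1706.01073.

\bibitem[He78]{He78}
W.~H.~Hesselink, \emph{Uniform instability in reductive groups},
J. Reine Angew. Math. \textbf{303/304} (1978), 74--96.

\bibitem[Ke78]{Ke78}
G.~R.~Kempf, \emph{Instability in invariant theory},
Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KL97]{KL97}
B.~Kleiner and B.~Leeb,
\emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings},
Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

\bibitem[KL06]{KL06}
B.~Kleiner and B.~Leeb, \emph{Rigidity of invariant convex sets in symmetric spaces},
Invent. Math. \textbf{163} (2006), 657--676.

\bibitem[LR11]{LR11}
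B.~Leeb and C.~Ramos-Cuevas,
\emph{The Center Conjecture for spherical buildings of types $F_4$ and $E_6$},
Geom. Funct. Anal. \textbf{21} (2011), 525--559.

\bibitem[MT06]{MT06}
B.~M\"uhlherr and J.~Tits, \emph{The center conjecture for non-exceptional buildings},
J. Algebra \textbf{300} (2006), 687--706.

\bibitem[MW13]{MW13}
B.~M\"uhlherr and R.~M.~Weiss,
\emph{Receding polar regions of a spherical building and the center conjecture},
Ann. Inst. Fourier \textbf{63} (2013), 479--513.

\bibitem[RC13]{RC13}
C.~Ramos-Cuevas, \emph{The Center Conjecture for thick spherical buildings},
Geom. Dedicata \textbf{166} (2013), 349--407.

\bibitem[RC14]{RC14}
C.~Ramos-Cuevas,
\emph{Subcomplexes and fixed point sets of isometries of spherical buildings},
arXiv:1408.3017.

\bibitem[Ro78]{Ro78}
G.~Rousseau, \emph{Immeubles sph\'eriques et th\'eorie des invariants},
C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 247--250.

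\bibitem[Tim00]{Tim00}
F.~G.~Timmesfeld, \emph{Structure and presentations of Lie-type groups},
Proc. London Math. Soc. \textbf{81} (2000), 428--484.

\bibitem[Tim03]{Tim03}
F.~G.~Timmesfeld, \emph{Groups with root-system of type $BC_\ell$},
Beitr\"age Algebra Geom. \textbf{44} (2003), 213--227.

\bibitem[Ti74]{Ti74}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs},
Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem[Ti94]{Ti94}
J.~Tits, \emph{Moufang polygons, I. Root data},
Bull. Belg. Math. Soc. Simon Stevin \textbf{1} (1994), 455--468.

\bibitem[We03]{We03}
R.~M.~Weiss, \emph{The structure of spherical buildings},
Princeton University Press, 2003.

\end{thebibliography}

\end{document}
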